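\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Pn}{\Pi_n}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\NN}{\mathcal N}
\newcommand{\JJ}{\mathcal J}
\newcommand{\WH}{W^rH^\omega}
\DeclareMathOperator{\sgn}{sgn}

\title{{\sc Exact pointwise estimates for polynomial approximation of the classes $W^rH^\omega$}\thanks{{\it AMS classification:} Primary 41A44, 41A10; Secondary 41A25, 41A05, 41A17. {\it Keywords and phrases:} pointwise estimates, exact constants, concave moduli of continuity, Bohr--Favard inequality, interpolatory estimates.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

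\begin{document}
\maketitle

\begin{abstract}
We find the exact main term in the Nikol'skii--Timan pointwise estimate for the class $\WH$ on $[-1,1]$, for every $r\ge0$ and {\bf every} concave modulus of continuity $\w$. It is Korneichuk's value of the best approximation of the periodic class, with the step $\pi/n$ replaced by $\pi\sqrt{1-x^2}/n$. The relative remainder is at most $c(r)(1+n\sqrt{1-x^2})^{-\gamma}$, where $\gamma=1$ if $r\ge1$ and $\gamma=1/2$ if $r=0$, and the polynomials Hermite interpolate the function at $\pm1$. We show that the main term cannot be decreased for any $\w$ on any subinterval, and that neither value of $\gamma$ can be increased.
\end{abstract}

\section{Introduction and main results}

This paper is concerned with exact constants in estimates for algebraic polynomial approximation that depend on the position of a point in the interval. The order of such estimates has been known since the 1950s. The exact error of trigonometric approximation of functions whose $r$th derivative has a given concave majorant of its modulus of continuity has been known since 1971. Our purpose is to show that this exact periodic value, taken at the local scale, governs algebraic approximation at every point, and to find the order of the remainder.

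\subsection{Motivation}

Let $I:=[-1,1]$, let $\|\cdot\|$ be the uniform norm on $I$, and let $\Pn$ be the space of algebraic polynomials of degree at most $n$. We put
\[
\vp(x):=\sqrt{1-x^2},\qquad \rho_n(x):=\vp(x)n^{-1}+n^{-2}.
\]
Throughout, $\w\not\equiv0$ is a concave modulus of continuity, that is, a continuous nondecreasing concave function on $[0,\infty)$ with $\w(0)=0$. For $r\in\N_0$, the class $\WH$ consists of all $f\in C^r(I)$ such that
\[
|f^{(r)}(x)-f^{(r)}(y)|\le\w(|x-y|),\quad x,y\in I,
\]
and $H^\w:=W^0H^\w$. If $\w(t)=t$, this is the Sobolev class $W^{r+1}$. The Favard constants are
\[
K_j:=\frac4\pi\sum_{k=0}^\infty\frac{(-1)^{k(j+1)}}{(2k+1)^{j+1}},\quad j\in\N_0 .
\]

Define polynomials $p_j$ on $[0,1]$ by
\begin{equation}\label{pj}
p_1(t):=\frac14,\quad p_2(t):=\frac t8,\quad p_{j+2}(t):=\frac14\int_0^1\min\{t,u\}\,p_j(u)\,du,
\end{equation}
and set
\begin{equation}\label{Om}
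\Omega_0(\w,a):=\frac12\,\w(a),\qquad \Omega_r(\w,a):=a^r\int_0^1\w(at)p_r(t)\,dt,\quad r\in\N .
\end{equation}
Korneichuk (see \cite{K71} and \cite[Chapter 7]{Kbook}) proved that the best uniform approximation of the $2\pi$-periodic class $\WH$ by trigonometric polynomials of degree less than $n$ equals $\Omega_r(\w,\pi/n)$.

In the algebraic case, Timan's theorem (see \cite{Tim}) provides, for $f\in\WH$, polynomials $P_n\in\Pn$ with $|f-P_n|\le c(r)\rho_n^r\w(\rho_n)$ on $I$. Teljakovski\u{\i} \cite{Tel} and Gopengauz \cite{Gop} showed that $\rho_n$ may be replaced here by $\vp/n$. We now summarize what is known about the constants. More details can be found in \cite{Bu,MM}.

In 1946, Nikol'skii \cite{N} proved that, for $f\in W^1$, there are $P_n\in\Pn$ such that
\[
|f(x)-P_n(x)|\le\frac\pi2\,\frac{\vp(x)}n+O\Big(\frac{\ln n}{n^2}\Big),
\]
and that $\pi/2$ cannot be decreased. Timan (see \cite{Tim}) obtained the main term $K_j(\vp/n)^j$ for $W^j$. In 1981, Temlyakov \cite{Tem} removed the logarithm from Nikol'skii's estimate (see also \cite{So}), and in 1993, Trigub \cite{Tr} proved for $W^j$ an estimate with the main term $K_j(\vp/n)^j$ and the remainder $c(j)\vp^{j-1}n^{-j-1}$. All these results concern $\w(t)=t$.

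For general $\w$ and $r=0$, Korneichuk and Polovina \cite{KP71,KP72} obtained, by 1972, the bound $\frac12\w(\pi\vp/n)+o(\w(1/n))$. In 1980, Ligun \cite{L} proved, for odd $r$, an estimate with the main term $\frac12K_r(\vp/n)^r\w(\pi\vp/n)$. In 2001, Motornyi \cite{M01} (see also the refinement in \cite{M08}) treated all $r$, under the assumption that $t\w'(t)$ is nondecreasing, with the main term
\begin{equation}\label{mot}
\frac{K_r}2\Big(\frac{\vp(x)}n\Big)^r\w\Big(\frac{2K_{r+1}}{K_r}\,\frac{\vp(x)}n\Big).
\end{equation}
His estimate cannot be improved for all $\w$ simultaneously, since it is exact for $\w(t)=t$. However, by Jensen's inequality and \eqref{mom} below, \eqref{mot} is strictly larger than $\Omega_r(\w,\pi\vp(x)/n)$ inside $I$ whenever $r\ge1$ and $\w$ is strictly concave. For example, if $r=1$ and $\w(t)=t^\alpha$, their ratio is $(1+\alpha)2^{-\alpha}$.

Thus, to the best of our knowledge, the following problem has remained open: {\em given $r$ and $\w$, find the exact main term in the pointwise estimate for $\WH$, and determine the order of the remainder.}

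\subsection{Main results}

\begin{theorem}\label{main}
Let $r\in\N_0$, let $\w$ be a concave modulus of continuity, and put $\gamma:=1$ if $r\ge1$ and $\gamma:=1/2$ if $r=0$. For every $f\in\WH$ and $n\ge2r+1$, there is $P_n\in\Pn$ such that
\begin{equation}\label{est}
|f(x)-P_n(x)|\le\Big(1+\frac{c(r)}{(1+n\vp(x))^\gamma}\Big)\,\Omega_r\Big(\w,\frac{\pi\vp(x)}n\Big),\quad x\in I .
\end{equation}
In addition, $P_n^{(\nu)}(\pm1)=f^{(\nu)}(\pm1)$ for $0\le\nu\le r$, and
\begin{equation}\label{end}
|f(x)-P_n(x)|\le c(r)\vp^{2r}(x)\,\w(\vp^2(x)),\quad 1-n^{-2}\le|x|\le1 .
\end{equation}
If $r=0$, $\w$ is differentiable and $t\w'(t)$ is concave on $(0,\infty)$, then one may also take $\gamma=1$.
\end{theorem}

Note that $c(r)$ does not depend on $\w$. The next theorem shows that the main term in \eqref{est} is exact for each individual $\w$. A single function demonstrates this on all subintervals at once.

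\begin{theorem}[exactness of the main term]\label{neg1}
For every $r\in\N_0$ and every concave modulus of continuity $\w$, there is $f\in\WH$ with the following property. If $P_n\in\Pn$ and $\|f-P_n\|=O(n^{-r}\w(1/n))$, then, for every nondegenerate closed interval $J\subset(-1,1)$,
\[
\limsup_{n\to\infty}\ \max_{x\in J}\frac{|f(x)-P_n(x)|}{\Omega_r(\w,\pi\vp(x)/n)}\ge1 .
\]
\end{theorem}

The order of the remainder cannot be improved for all $\w$ either. In particular, the case $r=0$ is indeed exceptional.

\begin{theorem}[exactness of the remainder]\label{neg2}
{\rm(a)} Let $r\in\N$ and $\w(t)=t$, and let $\eta\ge0$ be a bounded function on $[0,\infty)$ such that $t\eta(t)\to0$ as $t\to\infty$. For every sufficiently large $n$, there is $f\in\WH$ such that no $P_n\in\Pn$ satisfies
\begin{equation}\label{false}
|f(x)-P_n(x)|\le\big(1+\eta(n\vp(x))\big)\,\Omega_r(\w,\pi\vp(x)/n),\quad x\in I .
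\end{equation}

{\rm(b)} There are a concave modulus of continuity $\w$, a function $f\in H^\w$ and $c_0>0$ such that, if $P_n\in\Pn$ and $\|f-P_n\|=O(\w(1/n))$, then
\[
\max_{1/4\le x\le3/4}\frac{|f(x)-P_n(x)|}{\Omega_0(\w,\pi\vp(x)/n)}\ge1+\frac{c_0}{\sqrt n}\quad\text{for infinitely many } n .
\]
\end{theorem}

Theorem~\ref{main} is proved by duality. In Section~\ref{aux} we state the dual inequality and prepare two tools: a weighted Bohr--Favard inequality with the exact constant, and a version of Korneichuk's $\Sigma$-rearrangements in which the step may vary from point to point. The dual inequality is proved in Section~\ref{secdual}, and Theorem~\ref{main} in Section~\ref{secmain}. Section~\ref{secneg} contains the proofs of Theorems~\ref{neg1} and~\ref{neg2}, and Section~\ref{secapp} two applications.

The letter $c$ denotes positive constants that depend at most on $r$, and $X\sim Y$ means that $X\le cY$ and $Y\le cX$. If such a constant occurs in the hypothesis of a lemma, then the constant in its conclusion may depend on it. Integrals without limits are taken over $I$.

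\section{Auxiliary statements}\label{aux}

\subsection{The quantities $\Omega_j$}

Put $\kappa_j:=K_j/\pi^j$. The functions $\sin((2k+1)\pi t/2)$ are eigenfunctions of the integral operator in \eqref{pj}, with the eigenvalues $((2k+1)\pi)^{-2}$. Expanding $p_1$ and $p_2$, we get
\[
p_j(t)=\frac1{\pi^j}\sum_{k=0}^\infty\frac{(-1)^{k(j+1)}}{(2k+1)^j}\sin\frac{(2k+1)\pi t}2,\quad 0<t\le1,
\]
which turns \eqref{Om} into the usual form of Korneichuk's formula. It follows that
\begin{equation}\label{mom}
\int_0^1p_j(t)\,dt=\frac{\kappa_j}2,\qquad\int_0^1tp_j(t)\,dt=\kappa_{j+1}.
\end{equation}
Since $p_j\ge0$ and $\w$ is concave, we have, for $\lambda\ge1$,
\begin{equation}\label{hom}
\Omega_r(\w,a)\sim a^r\w(a),\qquad\Omega_r(\w,a)\le\Omega_r(\w,\lambda a)\le\lambda^{r+1}\Omega_r(\w,a).
\end{equation}

Let $\Phi$ be the set of nonnegative nondecreasing concave functions on $(0,\infty)$. We use \eqref{Om} for all $\phi\in\Phi$, and put $\Omega_{-1}(\phi,b):=\phi'(0+)$. For $\phi\in\Phi$, let
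\[
\widetilde\phi(t):=\big(\phi(t)-t\phi(1)\big)_+,\qquad T\phi(u):=\frac14\int_0^1\widetilde\phi(t)\min\{t,u\}\,dt .
\]
Then $\widetilde\phi(t)=\phi(t)-t\phi(1)$ for $t\le1$, and $\widetilde\phi(t)=0$ for $t\ge1$. The function $T\phi$ belongs to $\Phi\cap C^1[0,\infty)$, vanishes at $0$, and is constant on $[1,\infty)$. Define
\[
A_j\phi:=\Omega_j(\phi,1),\qquad B_j\phi:=\frac{d}{db}\,\Omega_j(\phi,b)\Big|_{b=1}.
\]
For $j=-1,0$, we apply these functionals only to $T\phi$, and $B_{-1}T\phi=B_0T\phi=0$.

\begin{lemma}\label{alg}
If $j\in\N$ and $\phi\in\Phi$, then
\begin{equation}\label{Bj}
B_j\phi=p_j(1)\phi(1)+\int_0^1\phi(t)q_j(t)\,dt,
\end{equation}
where $q_j$ is a polynomial that is nonnegative on $[0,1]$. Moreover,
\begin{equation}\label{rec}
A_j\phi=\kappa_{j+1}\phi(1)+A_{j-2}T\phi,\qquad B_j\phi=(j+1)\kappa_{j+1}\phi(1)+B_{j-2}T\phi .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\Omega_j(\phi,b)=b^{j-1}\int_0^b\phi(t)p_j(t/b)\,dt$, we obtain \eqref{Bj} with $q_j(t)=(j-1)p_j(t)-tp_j'(t)$. Here $q_1=0$. If $j\ge2$, then $p_j$ is concave and $p_j(0)=0$, so that $q_j\ge0$.

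By \eqref{pj}, $b^{j-1}p_j(t/b)=\frac14\Omega_{j-2}(\min\{t,\cdot\},b)$ for $0<t\le b$ and all $j\ge1$. Together with \eqref{mom}, this gives
\[
\Omega_j(\phi,b)=\kappa_{j+1}b^{j+1}\phi(1)+\frac14\int_0^b\big(\phi(t)-t\phi(1)\big)\,\Omega_{j-2}(\min\{t,\cdot\},b)\,dt .
\]
The integrand vanishes at $t=1$, so the last term is $\Omega_{j-2}(T\phi,b)+o(b-1)$ as $b\to1$. Both identities in \eqref{rec} follow.
\end{proof}

\subsection{The dual inequality}

Until the end of Section~\ref{secmain}, we fix $r$, $\w$, $\gamma$ and $n\ge2r+1$ as in Theorem~\ref{main}, and use the following functions on $I$:
\[
a:=\frac\pi n\sqrt{\vp^2+n^{-2}},\qquad\e:=\frac1{\sqrt{1+n^2\vp^2}}=\frac\pi{n^2a},\qquad W:=a^r\w(a).
\]
Thus $a\sim\rho_n$ and $1/(2n)\le\e\le1$. A prime denotes differentiation in $x$, and $\partial_\theta$ denotes differentiation in $\theta$ after the substitution $x=\cos\theta$. Direct computation gives
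\begin{equation}\label{ader}
|a'|\le\pi\e,\qquad|\partial_\theta^ia|\le ca(n\e)^i,\quad i=1,2 .
\end{equation}
Also, $|a^2(x)-a^2(y)|\le2\pi|x-y|\min\{a(x),a(y)\}$, whence
\begin{equation}\label{slow}
a(y)\sim a(x)\quad\text{if}\quad|x-y|\le a(x).
\end{equation}

Let $\sigma\not\equiv0$ be a polynomial such that $\int\sigma P=0$ for all $P\in\Pn$. Put
\[
g_0:=\sigma,\qquad g_j(x):=\int_{-1}^xg_{j-1}(y)\,dy,\qquad R:=\int\e^\gamma W|\sigma| .
\]
Then $g_j(\pm1)=0$ and $g_j$ is orthogonal to $\Pi_{n-j}$ for $1\le j\le r+1$.

\begin{theorem}\label{dual}
For every such $\sigma$ and every $f\in\WH$,
\[
\Big|\int f\sigma\Big|\le\int\Omega_r(\w,a)\,|\sigma|+cR .
\]
\end{theorem}

All error terms in the proof will be estimated by means of the following lemma.

\begin{lemma}\label{rough}
For $0\le j\le r+1$, we have $\int\e^\gamma Wa^{-j}|g_j|\le cR$.
\end{lemma}

\begin{proof}
Put $V_j:=\e^\gamma Wa^{-j}$, and write $x=\cos\theta$, $y=\cos\tau$ with $\theta,\tau\in[0,\pi]$. Both $a(x)/a(y)$ and its reciprocal are at most $1+n|\theta-\tau|$. Hence
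\[
V_j(y)\sin\tau\le nV_{j-1}(y)\le nV_{j-1}(x)(1+n|\theta-\tau|)^{2r+2},\quad 1\le j\le r+1 .
\]
Let $\chi_y$ be the indicator of $[-1,y]$. Convolving $\chi_y(\cos\theta)$ with a generalized Jackson kernel (see \cite[Chapter 7]{DL}), we get $Q_y\in\Pi_{n-r}$ such that
\[
|\chi_y(x)-Q_y(x)|\le c(1+n|\theta-\tau|)^{-2r-4}.
\]
Since $g_j(y)=\int(\chi_y-Q_y)g_{j-1}$, Fubini's theorem gives $\int V_j|g_j|\le c\int V_{j-1}|g_{j-1}|$. The lemma follows by induction.
\end{proof}

\subsection{A weighted Bohr--Favard inequality}

Let $1\le j\le r+1$ and $N\in\N$. By the Favard--Akhiezer--Krein theorem (see \cite[Chapter 7]{DL}), one can subtract a trigonometric polynomial of degree less than $N$ from the Bernoulli kernel $\frac1\pi\sum_{l\ge1}l^{-j}\cos(lt-j\pi/2)$ so that the difference $k_N$ satisfies
\[
\int_{-\pi}^\pi|k_N(t)|\,dt=K_jN^{-j},\qquad|k_N(-t)|=|k_N(t)| .
\]
If a $2\pi$-periodic function $\Gamma\in C^j$ is orthogonal to the trigonometric polynomials of degree less than $N$, then $\Gamma=k_N*\Gamma^{(j)}$.

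\begin{lemma}\label{tail}
For every $\Lambda>0$,
\[
\int_{-\pi}^\pi|k_N(t)|\min\{1,\Lambda^2t^2\}\,dt\le c\Lambda N^{-j-1}.
\]
\end{lemma}

\begin{proof}
Let $s(t):=\sgn\cos(t-j\pi/2)$. By Parseval's identity,
\[
\int_{-\pi}^\pi k_N(t)s(Mt)\,dt=K_jM^{-j}\quad\text{for all integers } M\ge N .
\]
Given $0<u\le\pi$, put $L:=2\lceil\pi/u\rceil$ and $S(t):=L^{-1}\sum_{M=N}^{N+L-1}s(Mt)$.

Suppose that $u\le|t|\le\pi$, and let $b:=\lceil\pi/|t|\rceil\le L/2$. The set where $s=1$ consists of open intervals of length $\pi$, separated by closed intervals of length $\pi$. Each of the former contains at most $b$ integer multiples of $t$, and each of the latter at least $b/2$. Therefore the number $p$ of terms equal to $1$ in our sum satisfies $p\le2(L-p)+b$, and so $p\le5L/6$. The same is true for the terms equal to $-1$. Thus $|S(t)|\le5/6$, and
\[
\frac16\int_{u\le|t|\le\pi}|k_N|\le\int_{-\pi}^\pi\big(|k_N|-k_NS\big)\le K_j\big(N^{-j}-(N+L)^{-j}\big)\le\frac c{uN^{j+1}} .
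\]
It remains to multiply by $2\Lambda^2u$ and integrate over $0<u<\min\{\pi,1/\Lambda\}$.
\end{proof}

In the next lemma, the second derivative of the weight is bounded only from above. This is what allows us to treat an arbitrary concave $\w$.

\begin{lemma}\label{BF}
Let $1\le j\le r+1$, and let $w\in C^2(I)$ satisfy
\begin{equation}\label{wc}
0\le w\le cW,\qquad|\partial_\theta w|\le cWn\e^\gamma,\qquad\partial_\theta^2w\le cW(n\e^\gamma)^2 .
\end{equation}
Then
\[
\int wa^{-j}|g_j|\le\kappa_j\int w|\sigma|+cR .
\]
\end{lemma}

\begin{proof}
Fix a nonnegative $\eta\in C^\infty$ supported in $[1/2,3/2]$ such that $\sum_L\eta(Lt)=1$ for $0<t\le1$, where $L$ runs over $1,2,4,\dots$. Put $m:=2r+4$. If $L>n/(8m)$, then $\e\sim1$ on the support of $\eta(L\vp)$. By Lemma~\ref{rough}, all such $L$ together contribute at most $cR$ to $\sum_L\int\eta(L\vp)wa^{-j}|g_j|$.

Let $L\le n/(8m)$ and $N:=n-4mL\ge n/2$. Put
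\[
z:=L|\sin\theta|,\quad\zeta:=\min\{z,1/z\},\quad\Psi(\theta):=z^{1-2m}\sin^{4m}L\theta,\quad\Gamma(\theta):=\Psi(\theta)g_j(\cos\theta).
\]
The function $\Psi$ is the product of $|\sin\theta|$ and a polynomial in $\cos\theta$ of degree $4mL-2m$ that is divisible by $\sin^{2m}\theta$. Hence $\Gamma\in C^j$, and $\Gamma$ is orthogonal to the trigonometric polynomials of degree less than $N$. Since $|\sin L\theta|\le\min\{1,z\}$, the Leibniz formula gives
\[
|\Psi^{(i)}|\le cL^i\zeta^{2m-1-i},\quad0\le i<2m .
\]
The coefficient of $g_j^{(p)}(\cos\theta)$ in $\partial_\theta^lg_j$ is at most $c|\sin\theta|^{2p-l}=c(z/L)^{2p-l}$ in absolute value. Consequently,
\begin{equation}\label{Gj}
\Gamma^{(j)}=\sum_{i=0}^jb_i\,g_i(\cos\theta),\qquad b_0=(-\sin\theta)^j\Psi,\qquad|b_i|\le cL^{2i-j}\zeta^{2m-1-2j}.
\end{equation}

On the support of $\eta(z)$ we have $\Psi\sim1$, $a\sim1/(nL)$, $\e\sim L/n$ and $W\sim W_L:=(nL)^{-r}\w(1/(nL))$. Let
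\[
v(\theta):=\frac{\eta(z)\,|\sin\theta|}{\Psi(\theta)}\,(wa^{-j})(\cos\theta),\qquad V:=W_Ln^jL^{j-1},\qquad\Lambda:=n(L/n)^\gamma\ge L .
\]
By \eqref{ader} and \eqref{wc}, $0\le v\le cV$ and $\partial_\theta^2v\le cV\Lambda^2$ on $\R$. Thus
\[
v(\theta+t)+v(\theta-t)-2v(\theta)\le cV\min\{1,\Lambda^2t^2\}.
\]
Since $|k_N|$ is even and $N^{-j}\le n^{-j}(1+cL/n)$, Lemma~\ref{tail} implies
\[
|k_N|*v\le K_jn^{-j}v+cVn^{-j}(L/n)^\gamma .
\]
Now use $\Gamma=k_N*\Gamma^{(j)}$, \eqref{Gj}, the inequality $\vp/n\le a/\pi$, and $|d\theta|=Lz^{-1}|dx|$. We obtain
\begin{align*}
\int\eta(L\vp)wa^{-j}|g_j|&=\frac12\int_{-\pi}^\pi v|\Gamma|\le\frac12\int_{-\pi}^\pi(|k_N|*v)\,|\Gamma^{(j)}|\\
&\le\kappa_j\int\eta(L\vp)w|\sigma|+cW_L(L/n)^\gamma\sum_{i=0}^j(nL)^i\int\zeta^{2m-2-2j}|g_i| ,
\end{align*}
where we also used $L^{2i}\le(nL)^i(L/n)^\gamma$ for $i\ge1$.

Everywhere on $I$ we have $\zeta\le nLa/\pi\le2/\zeta$, so that
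\[
W_L(L/n)^\gamma(nL)^i\le c\,\e^\gamma Wa^{-i}\zeta^{-r-2-i}.
\]
By the choice of $m$, the error term is therefore at most $c\sum_i\int\zeta\,\e^\gamma Wa^{-i}|g_i|$. Since $\sum_L\zeta\le4$ at every point, summation over $L$ and Lemma~\ref{rough} complete the proof.
\end{proof}

\begin{remark}\label{conc}
If $\w^*\in\Phi\cap C^2(0,\infty)$ and $\w^*\le c\,\w$, then $w=a^r\w^*(a)$ satisfies \eqref{wc}. Indeed, for $G(t):=t^r\w^*(t)$ we have $0\le tG'(t)\le cG(t)$ and $t^2G''(t)\le cG(t)$, and it remains to use \eqref{ader}.
\end{remark}

\subsection{Level sets}

For a nonconstant polynomial $g$ and $y>0$, let $\JJ_y(g)$ be the family of components of the set $\{x\in I:|g(x)|>y\}$. For a nonnegative function $\psi(x,t)$ on $I\times(0,\infty)$, put
\[
\psi_J(t):=\frac1{|J|}\int_J\psi(x,t)\,dx,\qquad\NN(g,\psi):=\int_0^\infty\sum_{J\in\JJ_y(g)}\psi_J(|J|)\,dy .
\]
This functional is additive and monotone in $\psi$. If $\psi$ does not depend on $x$, then it is determined by the $\Sigma$-rearrangement of $g$, and in that case the two lemmas below are essentially due to Korneichuk \cite{K71,Kbook}.

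\begin{lemma}\label{lev}
Let $w\ge0$ be a Lipschitz function on $I$. Then
\begin{equation}\label{l1}
\NN(g,w(x)t)=\int w|g| .
\end{equation}
If $g(\pm1)=0$ and $F\in H^\w$, then
\begin{equation}\label{l2}
\Big|\NN(g,w(x))-\frac12\int w|g'|\Big|\le\int|w'g|,\qquad\Big|\int Fg'\Big|\le\NN(g,\w(t)).
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{l1} is Fubini's theorem, and holds for any integrable $w\ge0$. Let $g(\pm1)=0$, write $J=(\alpha,\beta)$, and let $s_J$ be the sign of $g$ on $J$. The substitution $y=|g(x)|$ on the intervals of monotonicity of $|g|$ gives
\[
\int w|g'|=\int_0^\infty\!\sum_{J\in\JJ_y(g)}\!\big(w(\alpha)+w(\beta)\big)dy,\qquad
\int Fg'=\int_0^\infty\!\sum_{J\in\JJ_y(g)}\!s_J\big(F(\alpha)-F(\beta)\big)dy .
\]
Since $w(\alpha)$ and $w(\beta)$ differ from the mean of $w$ over $J$ by at most $\int_J|w'|$, both inequalities follow.
\end{proof}

\begin{lemma}\label{down}
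Let $1\le j\le r$, and let $\psi\ge0$ be bounded, continuous, and Lipschitz in $x$. Suppose that $\psi(x,t)=0$ for $t\ge a(x)$, and that $|\partial_x\psi|\le cU$, where $U:=\e Wa^{-j-1}$. Then
\[
\NN(g_{j+1},\psi)\le\NN(g_{j-1},\widehat\psi)+cR,\quad\text{where}\quad\widehat\psi(x,u):=\frac14\int_0^\infty\psi(x,t)\min\{t,u\}\,dt .
\]
\end{lemma}

\begin{proof}
Put $g:=g_{j+1}$, so that $g''=g_{j-1}$. While $y$ stays between two consecutive critical values of $|g|$, each $J=(\alpha,\beta)\in\JJ_y(g)$ depends smoothly on $y$. Its length $t$ strictly decreases, and
\[
\Big|\frac{dy}{dt}\Big|=\frac{|g'(\alpha)||g'(\beta)|}{|g'(\alpha)|+|g'(\beta)|}\le\frac{|g'(\alpha)|+|g'(\beta)|}4=-\frac{s_J}4\int_Jg'' .
\]
Let $\mathcal C_t$ be the family of all components of length $t$, at all noncritical levels. Any two components are nested or disjoint, so the members of $\mathcal C_t$ are disjoint. Changing variables, and then slicing $(-s_Jg'')_+$ into its level sets, we get
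\begin{equation}\label{pairs}
\NN(g,\psi)\le\frac14\int_0^\infty\!\!\int_0^\infty\sum_{J'\in\JJ_y(g'')}\ \sum_J\psi_J(t)\,|J\cap J'|\,dt\,dy ,
\end{equation}
where the inner sum is over those $J\in\mathcal C_t$ for which $s_Jg''<0$ on $J'$.

This inner sum has at most one nonzero term. Indeed, suppose that two such intervals $(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2)$, with $\beta_1\le\alpha_2$ and common sign $s$, meet $J'$. Then $\beta_1,\alpha_2\in J'$ and $sg'(\beta_1)<0<sg'(\alpha_2)$, although $sg'$ decreases on $J'$.

If $J\in\mathcal C_t$ meets $J'$, then
\[
\psi_J(t)|J\cap J'|\le\psi_{J'}(t)\min\{t,|J'|\}+|J\cap J'|\int_{J\cup J'}|\partial_x\psi(x,t)|\,dx .
\]
The first term contributes at most $\NN(g'',\widehat\psi)$ to \eqref{pairs}. We claim that the second term is at most
\begin{equation}\label{err}
ct\int_{\{x\in J':\ t\le ca(x)\}}U(x)\,dx .
\end{equation}
For the integral over $J'$ this is clear. The integral over $J$ vanishes unless $t<a(x_0)$ for some $x_0\in J$. In that case \eqref{slow} shows that $t\le ca(x)$ and $\int_J|\partial_x\psi|\le ctU(x)$ for every $x\in J$, and we integrate this inequality over $J\cap J'$.

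The integral of \eqref{err} in $t$ is at most $c\int_{J'}Ua^2$. By \eqref{l1} and Lemma~\ref{rough}, its contribution to \eqref{pairs} is at most $c\int\e Wa^{1-j}|g_{j-1}|\le cR$.
\end{proof}

\section{Proof of Theorem~\ref{dual}}\label{secdual}

Fix a nonnegative $\chi\in C^\infty(\R)$ supported in $[0,1]$, with integral $1$. The function $\int_0^1\w(te^{s/n})\chi(s)\,ds$ lies between $\w(t)$ and $e^{1/n}\w(t)$ and inherits the assumptions on $\w$. Since $1/n\le2\e$, we may therefore assume that $\w\in C^\infty(0,\infty)$.

We write $X\preceq Y$ if $X\le Y+cR$. Integration by parts and \eqref{l2} give
\[
\Big|\int f\sigma\Big|=\Big|\int f^{(r)}g_{r+1}'\Big|\le\NN(g_{r+1},\w(t)),
\]
so it suffices to prove that
\begin{equation}\label{goal}
\NN(g_{r+1},\w(t))\preceq\int\Omega_r(\w,a)|\sigma| .
\end{equation}

\medskip\noindent{\bf Case (i): $r\ge1$.}

Repeated use of Lemma~\ref{down} bounds the left-hand side of \eqref{goal} by weighted integrals of $|g_{r+1}|,|g_{r-1}|,\dots$. The weights of lower order need not satisfy \eqref{wc}. We will therefore move all of them to $g_{r+1}$, where their sum does.

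Call a Lipschitz function $w$ on $I$ a {\em regular weight} if $0\le w\le cW$ and $|w'|\le c\,\e W/a$. Call $\phi(x,t)$ a {\em regular family} if $\phi(x,\cdot)\in\Phi$ for all $x$, and $\phi(\cdot,t)$ is a regular weight, uniformly in $0<t\le1$. A regular weight is also a regular family that does not depend on $t$. We let $T$, $A_j$ and $B_j$ act in the variable $t$. If $\phi$ is a regular family, then so is $T\phi$, and by \eqref{Bj}, $B_j\phi$ is a regular weight for $j\ge1$. Define
\begin{align*}
\NN_j(\phi)&:=\NN\big(g_{j+1},\,a^{-j}(x)\phi(x,t/a(x))\big),&&-1\le j\le r,\\
D_j(w)&:=\frac1{j\kappa_j}\int w\big(a^{-j}|g_j|-\kappa_j|\sigma|\big),&&1\le j\le r+1,
\end{align*}
and $D_0:=0$. By \eqref{l2} and Lemma~\ref{rough}, every regular weight $w$ satisfies
\begin{equation}\label{const}
\Big|\NN_j(w)-\frac12\int wa^{-j}|g_j|\Big|\le cR,\quad0\le j\le r .
\end{equation}

Let $\phi$ be a regular family and $1\le j\le r$. We have $\phi(x,t)\le t\phi(x,1)+\widetilde\phi(x,t)$. By concavity, $0\le t\partial_t\phi(x,t)\le\phi(x,1)$ for $t\le1$. Together with \eqref{ader}, this shows that $\psi(x,t):=a^{-j}\widetilde\phi(x,t/a)$ satisfies the hypotheses of Lemma~\ref{down}. Since $\widehat\psi(x,u)=a^{2-j}T\phi(x,u/a)$, that lemma and \eqref{l1} yield
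\begin{equation}\label{step}
\NN_j(\phi)\preceq\int\phi(\cdot,1)\,a^{-j-1}|g_{j+1}|+\NN_{j-2}(T\phi).
\end{equation}

\begin{lemma}\label{ind}
For $1\le j\le r$, every regular weight $w$ and every regular family $\phi$,
\begin{gather}
D_j(w)\preceq D_{j+1}(w),\label{S}\\
\NN_j(\phi)\preceq\int(A_j\phi)\,|\sigma|+D_{j+1}(B_j\phi).\label{C}
\end{gather}
\end{lemma}

\begin{proof}
First, \eqref{C} holds for $j=-1$ and $j=0$ with $T\phi$ in place of $\phi$, its last term being zero. For $j=-1$, use $T\phi(x,t)\le t\,A_{-1}T\phi(x)$ and \eqref{l1}. For $j=0$, use $T\phi(x,t)\le T\phi(x,1)$ and \eqref{const}.

Let $j\ge1$, and suppose that the lemma holds for all smaller indices. Applying \eqref{C} with index $j-2$ to the last term of \eqref{step}, and using the first identity in \eqref{rec}, we obtain
\begin{equation}\label{mid}
\NN_j(\phi)\preceq\int(A_j\phi)|\sigma|+(j+1)\kappa_{j+1}D_{j+1}(\phi(\cdot,1))+D_{j-1}(B_{j-2}T\phi).
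\end{equation}
For the constant function $1$, \eqref{mom} gives $A_j1=\kappa_j/2$ and $B_j1=j\kappa_j/2$. Put $\beta:=B_{j-2}T1\ge0$. By \eqref{rec},
\[
j\kappa_j/2=(j+1)\kappa_{j+1}+\beta .
\]
Taking $\phi=w$ in \eqref{mid} and using \eqref{const}, we get
\[
\frac{j\kappa_j}2\,D_j(w)\preceq(j+1)\kappa_{j+1}D_{j+1}(w)+\beta D_{j-1}(w).
\]
If $j\le2$, then $\beta=0$. If $j\ge3$, then $D_{j-1}(w)\preceq D_j(w)$ by the induction hypothesis. In both cases \eqref{S} follows.

Finally, the last term in \eqref{mid} vanishes if $j\le2$. If $j\ge3$, two applications of \eqref{S} allow us to replace $D_{j-1}$ in it by $D_{j+1}$. The second identity in \eqref{rec} now gives \eqref{C}.
\end{proof}

The family $\phi(x,t):=a^r(x)\w(a(x)t)$ is regular, $\NN_r(\phi)=\NN(g_{r+1},\w(t))$, and $A_r\phi=\Omega_r(\w,a)$. By \eqref{Bj}, $B_r\phi=a^r\w^*(a)$, where
\[
\w^*(u):=p_r(1)\w(u)+\int_0^1\w(ut)q_r(t)\,dt .
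\]
This function is smooth, belongs to $\Phi$, and does not exceed $c\,\w$. By Remark~\ref{conc} and Lemma~\ref{BF}, $D_{r+1}(B_r\phi)\preceq0$. Hence \eqref{C} with $j=r$ implies \eqref{goal}.

\medskip\noindent{\bf Case (ii): $r=0$.}

As in the method of intermediate approximation (see \cite{Kbook,KP72}), we majorize $\w$ by linear functions. Suppose that $\w(t)\le\lambda(x)t+\mu(x)$ for all $x$ and $t$, that $w=a\lambda$ satisfies \eqref{wc}, and that $|\mu'|\le c\,\e^\gamma W/a$. Then Lemmas~\ref{lev}, \ref{rough} and~\ref{BF} give
\begin{equation}\label{zero}
\NN(g_1,\w(t))\preceq\int\lambda|g_1|+\frac12\int\mu|\sigma|\preceq\frac12\int(a\lambda+\mu)|\sigma| .
\end{equation}

If $\w^*(t):=t\w'(t)$ is concave, then $\w^*\in\Phi$ and $\w^*\le\w$. We take $\lambda:=\w'(a)$ and $\mu:=\w(a)-\w^*(a)$. By Remark~\ref{conc} and \eqref{ader}, the above conditions hold with $\gamma=1$, and \eqref{zero} is \eqref{goal}.

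In the general case $\gamma=1/2$. We put $b:=a\sqrt\e$ and $\chi_x(s):=b^{-1}\chi((s-a)/b)$, and average the tangent lines:
\[
\lambda(x):=\int_0^\infty\w'(s)\chi_x(s)\,ds,\qquad\mu(x):=\int_0^\infty\big(\w(s)-s\w'(s)\big)\chi_x(s)\,ds .
\]
On the support of $\chi_x$, both $a\w'(s)$ and $\w(s)-s\w'(s)$ lie in $[0,2W]$. Since $b=\sqrt{\pi a}/n$, \eqref{ader} gives
\[
|\partial_\theta^i\chi_x(s)|\le cb^{-1}(n\sqrt\e)^i,\quad i=1,2,\qquad|\partial_x\chi_x(s)|\le cb^{-1}\sqrt\e/a .
\]
Hence the conditions on $\lambda$ and $\mu$ are satisfied. Moreover,
\[
a\lambda+\mu\le\w(a+b)\le(1+\sqrt\e)\,\w(a),
\]
so \eqref{zero} again implies \eqref{goal}. \qed

\section{Proof of Theorem~\ref{main}}\label{secmain}

Let $E:=\Omega_r(\w,a)+c\,\e^\gamma W$, with the constant from Theorem~\ref{dual}. Every $\sigma\in L_1(I)$ orthogonal to $\Pn$ is an $L_1$-limit of polynomials orthogonal to $\Pn$: approximate it by arbitrary polynomials and subtract their Legendre projections onto $\Pn$. Therefore $|\int f\sigma|\le\int E|\sigma|$ for all such $\sigma$. Since $E$ is positive and continuous, the duality theorem for best approximation from a finite-dimensional subspace of $L_\infty$ provides $P\in\Pn$ with $|f-P|\le E$ on $I$.

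It remains to correct $P$ near $\pm1$. The observation that interpolation at the endpoints automatically improves a Timan-type estimate near them is taken from Bal\'azs and Kilgore \cite{BK} and Kopotun, Leviatan and Shevchuk \cite[Theorem 1.3]{KLS}. We need it for the majorant $\w$ rather than for the modulus of continuity of $f^{(r)}$, so we give the argument. It rests on two known results.

\begin{itemize}
\item[(A)] (\cite{Ko}; see \cite[Theorem 1.1]{KLS}.) For $f\in\WH$ and $n\ge2r+1$, there is $G\in\Pn$ such that $|f-G|\le c\rho_n^r\w(\rho_n)$ on $I$, and $|f-G|\le c\vp^{2r}\w(\vp^2)$ for $1-n^{-2}\le|x|\le1$.
\item[(B)] (Dzyadyk--Lebed'--Brudnyi inequality; see \cite[Lemma 2.3]{KLS}.) If $Q\in\Pn$ and $|Q|\le\rho_n^r\w(\rho_n)$ on $I$, then $|Q^{(\nu)}|\le c\rho_n^{r-\nu}\w(\rho_n)$ on $I$ for $1\le\nu\le r+1$.
\end{itemize}

Put $\delta:=n^{-2r}\w(n^{-2})\le W$. By (A) and (B),
\[
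|(G-P)^{(\nu)}(\pm1)|\le c\delta n^{2\nu},\quad0\le\nu\le r .
\]
Let $m:=\lfloor(n+1)/(2r+2)\rfloor\sim n$, and define $V\in\Pi_{n-2r-1}$ by
\[
V(\cos\theta):=\Big(\frac{\sin m\theta}{m\sin\theta}\Big)^{2r+2}.
\]
Then $V(\pm1)=\|V\|=1$ and $|V|\le c\,\e^{2r+2}$. Let $H\in\Pi_{2r+1}$ interpolate $(G-P)/V$ and its first $r$ derivatives at $\pm1$. Markov's inequality for $V$ implies that $|H^{(\nu)}(\pm1)|\le c\delta n^{2\nu}$ for $0\le\nu\le r$. The fundamental Hermite polynomials corresponding to the $\nu$th derivatives are divisible by $\vp^{2\nu}$, and so $|H|\le c\delta\e^{-2r}$. Hence $P_n:=P+VH\in\Pn$ satisfies
\begin{equation}\label{almost}
|f-P_n|\le E+c\delta\e^2\le(1+c\,\e^\gamma)\,\Omega_r(\w,a)\quad\text{on } I .
\end{equation}

If $|x|\le1-n^{-2}$, then $n\vp\ge1$ and $a\le(1+c\,\e^2)\pi\vp/n$. For these $x$, \eqref{est} follows from \eqref{almost} and \eqref{hom}.

Let $|x|\ge1-n^{-2}$. The polynomial $G-P_n$ has zeros of multiplicity at least $r+1$ at $\pm1$. By \eqref{almost}, (A) and (B), its derivative of order $r+1$ is bounded by $cn^2\w(n^{-2})$ for these $x$. Taylor's formula and the concavity of $\w$ give
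\[
|G-P_n|\le c\vp^{2r+2}n^2\w(n^{-2})\le c\vp^{2r}\w(\vp^2).
\]
Together with (A), this proves \eqref{end}, which implies the interpolation conditions. Since $\vp^2\le\pi\vp/n$ for these $x$, \eqref{end} and \eqref{hom} also imply \eqref{est}. \qed

\section{Negative theorems}\label{secneg}

\subsection{Proof of Theorem~\ref{neg1}}

The class $X:=\WH$ is complete in the metric of $C^r(I)$. For $m\in\N$ and a nondegenerate closed interval $J\subset(-1,1)$ with rational endpoints, let $X_{m,J}$ be the set of $f\in X$ such that, for every $n\ge m$, some $P_n\in\Pn$ satisfies
\begin{equation}\label{Xm}
\|f-P_n\|\le mn^{-r}\w(1/n),\qquad|f-P_n|\le(1-1/m)\,\Omega_r(\w,\pi\vp/n)\ \text{ on } J .
\end{equation}
These sets are closed, and any function outside their union has the required property. By Baire's theorem, it suffices to show that $X_{m,J}$ has empty interior.

Suppose it does not, and let $x_0$ be the midpoint of $J$. The interior then contains a function $f_0\in C^\infty(I)\cap\vartheta X$, with some $\vartheta<1$, such that $f_0^{(r)}$ is constant on an interval $[x_0-2\delta,x_0+2\delta]\subset J$. To obtain it from an interior point $f$, compose $f^{(r)}$ with a $1$-Lipschitz map $\R\to I$ that is constant near $x_0$ and close to the identity on $I$. Then mollify, multiply by $\vartheta$, and integrate $r$ times.

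Choose $0<q<1$ with $q^{r+2}>1-1/m$, and put $a_n:=q\pi\vp(x_0)/n$. A translate $F_n$ of Korneichuk's extremal function with half-period $a_n$ (see \cite[Chapter 7]{Kbook}) belongs to the class $\WH$ on $\R$, and
\[
F_n(x+a_n)=-F_n(x),\qquad F_n(x_0)=\Omega_r(\w,a_n).
\]
In particular, $|F_n^{(i)}|\le a_n^{r-i}\w(a_n)$ for $0\le i\le r$. Let $\xi\in C^\infty$, $0\le\xi\le1$, be supported in $[x_0-\delta,x_0+\delta]$ and equal to $1$ near $x_0$. Put $u_n:=q\xi F_n$. Then $u_n\to0$ in $C^r(I)$ and, by the Leibniz formula,
\[
|u_n^{(r)}(x)-u_n^{(r)}(y)|\le q\,\w(|x-y|)+o(1)|x-y| .
\]
Hence $u_n\in X$ for large $n$. Also $f_0+u_n\in X$ for large $n$. Indeed, if $|x-y|\le\delta$, then one of $f_0^{(r)}$ and $u_n^{(r)}$ takes equal values at $x$ and $y$. If $|x-y|>\delta$, we use $\vartheta<1$ and $\|u_n^{(r)}\|\to0$.

Thus, for large $n$, $f_0+u_n\in X_{m,J}$, and there is $P_n$ satisfying \eqref{Xm} with $f=f_0+u_n$. Take $Q_n\in\Pn$ with $\|f_0-Q_n\|=O(n^{-r-2})$. The polynomials
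\[
S_n:=\frac{P_n-Q_n}{\Omega_r(\w,\pi\vp(x_0)/n)}
\]
are bounded on $I$ by a constant $C$ independent of $n$, so $|S_n(\cos z)|\le Ce^{n|\operatorname{Im}z|}$ for complex $z$. Therefore a subsequence of $S_n(x_0+z\vp(x_0)/n)$ converges locally uniformly to an entire function $S$ with $|S(z)|\le Ce^{|\operatorname{Im}z|}$. By \eqref{hom} and \eqref{Xm},
\[
(-1)^kS(kq\pi)\ge q^{r+2}-(1-1/m)>0,\quad k\in\mathbb Z .
\]
So $S$ has at least $2t/(q\pi)-2$ zeros in $[-t,t]$. Jensen's formula now gives $2t/(q\pi)\le2t/\pi+O(\ln t)$ as $t\to\infty$, which is a contradiction. \qed

\subsection{Proof of Theorem~\ref{neg2}(a)}

Let $j:=r+1\ge2$, so that $\Omega_r(\w,\pi\vp/n)=K_j(\vp/n)^j$. Put
\[
N:=n-\tfrac12,\qquad\theta_k:=(k-\tfrac34)\pi/N,\qquad x_k:=\cos\theta_k,\qquad\vp_k:=\sin\theta_k,\quad1\le k\le n .
\]
The points $x_k$ are symmetric about $0$, and $n\vp_k\sim k$ for $k\le(n+1)/2$. Let $\ell(x):=\prod_k(x-x_k)$ and $\pi_k:=\vp_k|\ell'(x_k)|$. With $s(u):=\sin(\pi u/(2N))$, we have $|x_k-x_l|=2s(|k-l|)s(k+l-3/2)$. Hence, for $k\le n/2$,
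\[
\frac{\pi_{k+1}}{\pi_k}=\frac{s(k)}{s(k-1/2)}\cdot\frac{s(n-k-1/2)}{s(n-k)}=\exp\Big(\frac1{2k}+O\Big(\frac1{k^2}+\frac1n\Big)\Big).
\]
By symmetry, $\pi_k\sim\pi_1\sqrt{n\vp_k}$ for all $k$. Since $\sum_kQ(x_k)/\ell'(x_k)=0$ for $Q\in\Pi_{n-2}$, there are numbers $b_k\sim\vp_k^{-3/2}$ such that
\begin{equation}\label{quad}
\sum_{k=1}^n(-1)^kb_kP(x_k)=0\quad\text{whenever } P\in\Pn \text{ and } P(\pm1)=0 .
\end{equation}

We now construct $f$. Let $E_0,\dots,E_{j+1}$ be the Euler splines, so that $|E_0|=1$ and $E_i'=E_{i-1}$ a.e., and $E_i(u+\pi)=-E_i(u)$. Translate them so that $E_j(0)=K_j$ and $E_{j+1}(0)=0$. Fix $\xi\in C^\infty[0,\infty)$ that vanishes on $[0,1]$ and satisfies $0\le\xi(t)\le1-t^{-2}$ for $t\ge1$, with $\xi(t)=1-t^{-2}$ for $t\ge2$. For $M\ge1$, put
\[
h:=\vp/N,\qquad\tau:=N\vp,\qquad u(x):=N(\theta_1-\arccos x),\qquad v:=h^j\xi(\tau/M).
\]
Then $u'=1/h$ and $\vp^{-2}=1/(h\tau)$. Also, $|(1/h)^{(l)}|\le c(l)h^{-1}\vp^{-2l}$ and $|v^{(l)}|\le c(l,r)h^j\vp^{-2l}$, uniformly in $M$. Differentiating $j$ times, we find that
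\[
(vE_j(u))^{(j)}=\sum_{i=0}^j\alpha_iE_i(u),\qquad\alpha_0=\xi(\tau/M),\qquad|\alpha_i^{(l)}|\le c\tau^{-i}\vp^{-2l},\quad0\le l\le j .
\]
In the same way, $(h^j\alpha_1E_{j+1}(u))^{(j)}=\alpha_1E_1(u)+O(\tau^{-2})$. The function
\[
f:=vE_j(u)-h^j\alpha_1E_{j+1}(u)
\]
vanishes where $\tau\le M$, and elsewhere $|f^{(j)}|\le1-M^2\tau^{-2}+c\tau^{-2}$ a.e. Thus $f\in W^j$ for a suitable $M=M(r)$. Since $(n/N)^j\ge1+1/n$, we have
\[
(-1)^{k-1}f(x_k)=K_jv(x_k)\ge K_j(\vp_k/n)^j\big(1+1/n-c(n\vp_k)^{-2}\big).
\]

If $P_n$ satisfies \eqref{false}, then $P_n(\pm1)=0$, and \eqref{quad} yields
\[
\frac1n\sum_{k=1}^n\vp_k^{j-3/2}\le c\sum_{k=1}^n\vp_k^{1/2}\big((n\vp_k)^{-2}+\eta(n\vp_k)\big).
\]
The left-hand side is bounded away from zero. The right-hand side is at most $n^{-1/2}\sum_{k\le n}\delta_kk^{-1/2}$, where $\delta_k\to0$ is a sequence independent of $n$, and so it tends to zero. This is impossible for large $n$. \qed

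\subsection{Proof of Theorem~\ref{neg2}(b)}

We first consider one large $n$ and a modulus of continuity with a single corner. Let $J:=[1/4,3/4]$ and
\[
d:=\frac{20}{\sqrt n},\qquad s_n:=\frac\pi n\sin\Big(\frac\pi3-3d\Big),\qquad\w_n(t):=\min\{t,s_n\},\qquad e_n:=\frac12\w_n\Big(\frac{\pi\vp}n\Big).
\]
Note that $e_n\sim1/n$ on $J$.

\begin{lemma}\label{kink}
There are an absolute constant $c_1>0$ and functions $f_n\in H^{\w_n}$ with $\|f_n\|\le s_n$ that have the following property. If $C>0$, $n\ge n_0(C)$, $P\in\Pn$ and $\|f_n-P\|\le C/n$, then
\[
\max_J|f_n-P|/e_n\ge1+c_1n^{-1/2}.
\]
\end{lemma}

\begin{proof}
We choose nodes that are compressed where $\w_n$ is constant at the local scale, and spread out where it is linear. They are the zeros of a Bernstein--Szeg\H o polynomial. Put $M:=\lfloor n/4\rfloor$ and
\[
H(z):=\prod_\pm\big(1-e^{-d/16\pm i\pi/3}z\big)^4\ \frac{1-(e^{-d\pm i\pi/3}z)^M}{1-e^{-d\pm i\pi/3}z}.
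\]
This is a real polynomial of degree at most $n$, with $H(0)=1$ and no zeros in $|z|\le1$. Let $\Theta(\theta):=(n+2)\theta-\arg H(e^{i\theta})$, so that $\Theta(0)=0$ and $\Theta(\pi)=(n+2)\pi$. The formula
\[
\ell(\cos\theta):=\operatorname{Re}\big(e^{-i(n+2)\theta}H(e^{i\theta})\big)=|H(e^{i\theta})|\cos\Theta(\theta)
\]
defines a polynomial $\ell$ of degree $n+2$.

Write $t:=\theta-\pi/3$ for $0\le\theta\le\pi$. We have $Me^{-Md}\to0$ and, for $0<\delta\le1$,
\[
\frac d{dt}\arg(1-e^{-\delta+it})=-\operatorname{Re}\frac1{e^{\delta-it}-1}=-\frac\delta{\delta^2+t^2}+O(1).
\]
Therefore
\[
|H(e^{i\theta})|\sim(d+|t|)^3,\qquad\Theta'(\theta)=n+\frac{d/4}{(d/16)^2+t^2}-\frac d{d^2+t^2}+O(1).
\]
In particular, for large $n$,
\begin{equation}\label{phase}
|\Theta'-n|\le\frac{65}d,\qquad\text{and}\qquad\Theta'\le n-\frac d{2(d^2+t^2)}+c\quad\text{if } |t|\ge d .
\end{equation}
Thus $\ell$ has $n+2$ simple zeros $x_k=\cos\theta_k$, where $\Theta(\theta_k)=(k-1/2)\pi$, and $\theta_{k+1}-\theta_k\sim1/n$. Put $t_k:=\theta_k-\pi/3$. Let $b_k$ be proportional to
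\[
\frac1{|\ell'(x_k)|}=\frac{\sin\theta_k}{|H(e^{i\theta_k})|\,\Theta'(\theta_k)},
\]
with $\sum b_k=1$. Then
\begin{equation}\label{bk}
b_k\sim\frac{\sin\theta_k}{nd}\Big(1+\frac{|t_k|}d\Big)^{-3},\qquad\sum_k(-1)^kb_kP(x_k)=0,\quad P\in\Pn .
\end{equation}

Let $\Delta_k$ be the distance from $x_k$ to the nearest other zero. Define $f_n$ to be the continuous piecewise linear function with
\[
f_n(x_k):=\tfrac12(-1)^k\min\{s_n,\Delta_k\}
\]
that is constant outside $[x_{n+2},x_1]$. It is $1$-Lipschitz and $\|f_n\|\le s_n/2$, so $f_n\in H^{\w_n}$. By Cauchy's mean value theorem, $\Delta_k=\pi\sin\tau_k/\Theta'(\tau_k)$, where $|\tau_k-\theta_k|\le c/n$. For $x_k\in J$ and large $n$, \eqref{phase} and the identity $1/(nd)=d/400$ imply the following.
\begin{itemize}
\item If $|t_k|<2d$, then $\Delta_k/s_n\ge(1+d/2)/(1+65d/400)>1$, and so $|f_n(x_k)|\ge e_n(x_k)$.
\item If $|t_k|\ge2d$, then $\Theta'(\tau_k)\le n+c$, and so $|f_n(x_k)|\ge(1-c/n)e_n(x_k)$.
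\item If $-5d\le t_k\le-4d$, then both $\Delta_k$ and $s_n$ exceed $(1+1/(60nd))\pi\vp(x_k)/n$, and so $|f_n(x_k)|\ge(1+1/(60nd))e_n(x_k)$.
\end{itemize}
By \eqref{bk}, the nodes of the last kind have total weight $\sim1$, while the nodes outside $J$ have total weight $O(d^2)=O(1/n)$. Also,
\[
\sum_kb_k|f_n(x_k)|=\sum_k(-1)^kb_k(f_n-P)(x_k)\le\sum_kb_k|(f_n-P)(x_k)| .
\]
Consequently, with an absolute constant $c_1>0$,
\[
\sum_{x_k\in J}b_k|(f_n-P)(x_k)|\ge\Big(1+\frac{2c_1}{\sqrt n}-\frac{c(1+C)}n\Big)\sum_{x_k\in J}b_ke_n(x_k),
\]
and the lemma follows.
\end{proof}

Now take a large $n_1$, let $n_{i+1}:=n_i^4$, and put
\[
\w:=\sum_in_i^{3/4}\w_{n_i},\qquad f:=\sum_in_i^{3/4}f_{n_i}.
\]
Both series converge uniformly, $\w$ is a concave modulus of continuity, and $f\in H^\w$. Let $n=n_i$. In either series, the sum of the terms preceding the $i$th has Lipschitz constant $O(n^{3/16})$, and the sum of the terms following it is $O(1/n)$. By Jackson's theorem, there is $Q\in\Pn$ such that, uniformly on $I$,
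\[
n^{-3/4}f=f_n+Q+O(n^{-25/16}),\qquad n^{-3/4}\Omega_0(\w,\pi\vp/n)=e_n+O(n^{-25/16}).
\]
Since $\w(1/n)\sim n^{-1/4}$, Lemma~\ref{kink} applies to $P:=n^{-3/4}P_n-Q$ for all large $i$. On $J$ we have $n^{-25/16}=o(n^{-1/2}e_n)$, so the assertion holds with $c_0=c_1/2$. \qed

\section{Applications}\label{secapp}

\subsection{H\"older and Sobolev classes}

If $\w(t)=t^\alpha$, $0<\alpha\le1$, then $t\w'(t)$ is concave, and Theorem~\ref{main} holds with $\gamma=1$ for all $r$. Put $M_{r,\alpha}:=\Omega_r(t^\alpha,\pi)$. For instance,
\[
M_{0,\alpha}=\frac{\pi^\alpha}2,\qquad M_{1,\alpha}=\frac{\pi^{1+\alpha}}{4(1+\alpha)},\qquad M_{2,\alpha}=\frac{\pi^{2+\alpha}}{8(2+\alpha)},\qquad M_{r,1}=K_{r+1}.
\]
Theorems~\ref{main} and~\ref{neg1} give the following extension of Trigub's theorem \cite{Tr}, which corresponds to $\alpha=1$.

\begin{corollary}
Let $r\in\N_0$ and $0<\alpha\le1$, and let $f\in C^r(I)$ satisfy $|f^{(r)}(x)-f^{(r)}(y)|\le|x-y|^\alpha$ on $I$. For every $n\ge2r+1$, there is $P_n\in\Pn$ such that
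\[
|f(x)-P_n(x)|\le\Big(M_{r,\alpha}+\frac{c(r)}{1+n\vp(x)}\Big)\Big(\frac{\vp(x)}n\Big)^{r+\alpha},\quad x\in I .
\]
The constant $M_{r,\alpha}$ cannot be decreased on any subinterval of $I$.
\end{corollary}

\subsection{A pointwise Jackson inequality}

Let $\w_1(f,t)$ be the modulus of continuity of $f\in C(I)$. Its least concave majorant does not exceed $2\w_1(f,t)$ (see \cite[Chapter 2]{DL}). Applying Theorem~\ref{main} to this majorant, we obtain the Teljakovski\u{\i}--Gopengauz inequality with the leading constant $1$ of Korneichuk's exact periodic Jackson inequality (see \cite{Kbook}).

\begin{corollary}
For every $f\in C(I)$ and $n\in\N$, there is $P_n\in\Pn$ such that
\[
|f(x)-P_n(x)|\le\Big(1+\frac c{\sqrt{1+n\vp(x)}}\Big)\,\w_1\Big(f,\frac{\pi\vp(x)}n\Big),\quad x\in I,
\]
where $c$ is an absolute constant.
\end{corollary}

\end{document}
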